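# Satellites of spherical subgroups via leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batyrev and Moreau proved that the Brion subgroup $H_v$ of a spherical homogeneous space $G/H$ depends, up to conjugacy, only on the minimal face of the valuation cone containing $v$. They also computed the homogeneous spherical datum of $G/H_v$. We prove the first statement in about a page, by writing down an isomorphism of function fields. The proof uses no classification theorem, no degenerating family, no colored fan and no local structure theorem. We then read off the datum from the same isomorphism.

## 1. Statements and earlier work

Let $G$ be a connected reductive complex group. Fix a Borel subgroup $B$ with unipotent radical $U$, and a maximal torus in $B$. Let $S$ be the set of simple roots. Let $X=G/H$ be spherical, and let $K=\mathbb C(X)$, with $(gf)(x)=f(g^{-1}x)$. We recall the standard notions needed to state the theorem.

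Let $M$ be the lattice of weights of $B$-eigenfunctions in $K$, and put $N=\operatorname{Hom}(M,\mathbb Z)$. The eigenfunction $f_m$ of weight $m\in M$ is unique up to a scalar. The rule $\langle m,u\rangle=u(f_m)$ identifies the $G$-invariant $\mathbb Q$-valued valuations $u$ of $K/\mathbb C$ with a cone
$$\mathcal V=\{u\in N_{\mathbb Q}:\langle\sigma,u\rangle\le0\text{ for all }\sigma\in\Sigma\}.$$
The elements of $\Sigma$, called *spherical roots*, are primitive in $M$ and linearly independent.

A *color* is a $B$-stable prime divisor $D\subset X$. It defines $\rho(D)\in N$ by $\langle m,\rho(D)\rangle=\operatorname{ord}_Df_m$. For $\alpha\in S$, let $\mathcal D(\alpha)$ be the set of colors not stable under the minimal parabolic subgroup $P_\alpha$. Put
$$S^p=\{\alpha\in S:\mathcal D(\alpha)=\varnothing\},\qquad \mathcal D^a=\bigcup_{\alpha\in S\cap\Sigma}\mathcal D(\alpha).$$
The *homogeneous spherical datum* of $X$ is $(M,\Sigma,S^p,\mathcal D^a)$. Here $\mathcal D^a$ is regarded as an abstract set equipped with the map $\rho$.

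A nonzero $v\in\mathcal V\cap N$ has an *elementary embedding* $X\sqcup E$. This is a smooth $G$-variety whose closed orbit $E$ is a divisor, with $\operatorname{ord}_E$ a positive multiple of $v$. Let $Y_v$ be the normal bundle of $E$ with its zero section removed, and put $Y_0=X$. The *Brion subgroup* $H_v$ is the stabilizer of a point of $Y_v$.

The main theorem of [BM] is its Theorem 1.1, made precise in its Theorem 4.4. We prove both, for arbitrary spherical $H$.

**Theorem 1.** *Each $Y_v$ is a spherical homogeneous space. If $v,w\in\mathcal V\cap N$ have the same minimal face in $\mathcal V$, then $Y_v\cong Y_w$ as $G$-varieties. Equivalently, $H_v$ and $H_w$ are conjugate.*

**Theorem 2.** *Put $I=\Sigma\cap v^\perp$. The homogeneous spherical datum of $G/H_v$ is*
$$\Bigl(M,\ I,\ S^p,\ \bigcup_{\alpha\in S\cap I}\mathcal D(\alpha)\Bigr),$$
*where the last set carries the restriction of $\rho$.*

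### Earlier proofs

Brion [Br] introduced $H_v$ and showed that it is spherical. At the level of Lie algebras, the dependence on the face alone follows from the local structure theorem; see [Br] and [KKS, §3.3]. This does not determine the possibly disconnected group $H_v$.

Batyrev and Moreau [BM] deform to the normal bundle and find the colored fan of the deformation. They obtain Theorem 2 from the computation by Gagliardi and Hofscheier [GH] of the datum of an orbit. They then deduce Theorem 1 from Losev's uniqueness theorem [Lo].

The simplest earlier route to Theorem 1 that I know is that of Sakellaridis and Venkatesh [SV, Propositions 2.5.2 and 2.5.3], which avoids Losev's theorem. For quasi-affine $X$ they construct two families: the degeneration to the normal bundle and a multi-parameter affine degeneration. They compare these using the theory of spherical embeddings. Knop and Krötz [KK, §12] treat boundary degenerations over any field of characteristic zero, using toroidal embeddings.

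On the algebraic side, Kaveh and Manon [KM] observe that the associated graded algebra $\operatorname{gr}_v\mathbb C[X]$ depends only on the face of $v$. This extends Popov's contraction [Po]. Delcroix, Lee and Yotsutani [DLY] relate such algebras to satellites through the description of spherical test configurations, and quote Theorem 1 from [BM].

### What is new

The theorems are known, and the truncated product in Step 2 below is the contraction of [Po, KM]. The contribution is a shorter proof, with two simplifications.

1. An explicit leading-term map, formula (3), identifies the function field of $Y_v$ with that of the contraction. It replaces the construction and comparison of families. The proof of Theorem 1 then needs only highest weight theory and the basic theorems of Chevalley, Lie–Kolchin and Rosenlicht. It needs no quasi-affineness, and no normality or finite generation of the contraction.
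2. The colors are matched by restricting the two linear factors of a quadratic polynomial to $E$. This replaces their geometric analysis in [GH].

No result of the papers above on satellites, degenerations or boundary orbits is used.

## 2. Proof of Theorem 1

By Chevalley's theorem, $X$ is an orbit in $\mathbb P(V)$ for some finite-dimensional $G$-module $V$. Let $R=\bigoplus_{n\ge0}R_n$ be the homogeneous coordinate ring of its closure. For a graded domain $A$, write $Q(A)$ for the field of quotients of homogeneous elements of equal degree. Thus $K=Q(R)$.

Two $B$-eigenvectors of the same degree and weight have a $B$-invariant, hence constant, quotient. So each $R_n$ is multiplicity free. Write
$$R=\bigoplus_{\lambda\in\Lambda}R_\lambda,$$
where $R_\lambda$ is simple and the index $\lambda=(n,\chi)$ records its degree and highest weight. Every submodule of $R_n$ is a sum of some of the $R_\lambda$. Let $e_\lambda\in R_\lambda$ be a highest weight vector, and write $a_\lambda$ for the components of $a\in R$. We identify $(0,\chi)$ with $\chi$.

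### Step 1. Invariant valuations are diagonal

Fix $0\ne s\in R_1$. For $u\in\mathcal V$ and $a\in R_n$, put $u(a)=u(a/s^n)$, with $u(0)=\infty$.

The map $g\mapsto u(gs/s)$ is a homomorphism $G\to\mathbb Q$, since $ghs/s=g(hs/s)\cdot(gs/s)$. Its image is finite, since nonzero elements of $R_1$ with distinct values are linearly independent. So it is zero, and $u(ga)=u(a)$ for all $g\in G$ and $a\in R_n$.

Each subspace $\{a\in R_n:u(a)\ge c\}$ is therefore a submodule, and hence a sum of some of the $R_\lambda$. This means that
$$u(a)=\min\{u(e_\lambda):a_\lambda\ne0\}\qquad(a\in R_n).\tag{1}$$

### Step 2. A product that depends only on the face

Suppose that $a\in R_\lambda$, $b\in R_\mu$ and $(ab)_\nu\ne0$. We call $\lambda+\mu-\nu$ a *tail*. It lies in $M$, being the weight of $e_\lambda e_\mu/e_\nu$. By (1),
$$\langle\lambda+\mu-\nu,u\rangle=u(ab)-u\bigl((ab)_\nu\bigr)\le0\qquad(u\in\mathcal V).\tag{2}$$

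Let $F$ be the minimal face of $\mathcal V$ containing $v$. A tail is nonpositive on $\mathcal V$, so it vanishes at $v$ if and only if it vanishes on $F$. Let $R_F$ be the graded $G$-module $R$ with the equivariant bilinear product
$$a*b=\sum_{\nu:\ \lambda+\mu-\nu\in F^\perp}(ab)_\nu\qquad(a\in R_\lambda,\ b\in R_\mu).$$

### Step 3. Leading terms

**Proposition.** *$R_F$ is a commutative graded domain, and $Q(R_F)\cong\mathbb C(Y_v)$ equivariantly.*

*Proof.* If $v\neq0$, rescale it so that $v=\operatorname{ord}_E$. A function $f\in K^*$ of order $k$ has a leading term $\bar f$, a nonzero rational section of the $k$-th power of the conormal bundle. We regard $\bar f$ as a rational function on $Y_v$. In terms of a local equation $z$ of $E$,
$$\bar f=(f/z^k)|_E\,(dz)^k,\qquad \mathbb C(Y_v)=\mathbb C(E)(dz).$$
If $v=0$, put $\bar f=f$. In both cases put $\bar0=0$. Three properties are immediate.

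- The map $f\mapsto\bar f$ is multiplicative and $G$-equivariant, and it fixes constants.
- Its image generates the field $\mathbb C(Y_v)$.
- If $f=\sum f_i\ne0$ and $v(f_i)\ge v(f)$ for all $i$, then $\bar f$ is the sum of those $\bar f_i$ with $v(f_i)=v(f)$. We call this the *sum rule*.

For $a\in R_n$, define
$$\varphi(a)=\sum_\lambda\overline{a_\lambda/s^n}\ \in\mathbb C(Y_v).\tag{3}$$
This map is linear on $R_n$, because $v$ is constant on each $R_\lambda\setminus\{0\}$ by (1). It satisfies
$$\varphi(ga)=\bigl(\overline{gs/s}\bigr)^n\,g\varphi(a).\tag{4}$$
Its kernel in $R_n$ is thus a submodule. The kernel contains no $R_\lambda$, so it is zero.

Let $a\in R_\lambda$ and $b\in R_\mu$ be nonzero, of degrees $n$ and $n'$. By (2), the components of $ab$ having value $v(ab)$ are exactly those kept in $a*b$, and the others have larger value. The sum rule gives
$$\varphi(a)\varphi(b)=\overline{ab/s^{n+n'}}=\varphi(a*b).$$
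So the map sending $a\in R_n$ to $\varphi(a)y^n$ embeds $R_F$ in the polynomial ring $\mathbb C(Y_v)[y]$. Hence $R_F$ is an associative, commutative domain. Moreover, $a/b\mapsto\varphi(a)/\varphi(b)$ embeds $Q(R_F)$ in $\mathbb C(Y_v)$, equivariantly by (4).

For $0\ne a\in R_n$, let $a'$ be the sum of its components of least value. By (1) and the sum rule, $\overline{a/s^n}=\varphi(a')$. So every leading term $\overline{a/b}=\varphi(a')/\varphi(b')$ lies in the image, and the embedding is onto. ∎

### Step 4. Conclusion

Let $A$ be $R$ or $R_F$, and let $f\in Q(A)$ be a $B$-eigenfunction. For some $n$ the $B$-module $\{b\in A_n:fb\in A_n\}$ is nonzero. By Lie–Kolchin it contains some $e_\mu$. Therefore
$$\text{the $B$-eigenfunctions in $Q(A)$ are the multiples of the }e_\lambda/e_\mu\text{ with }\deg\lambda=\deg\mu.\tag{5}$$

In particular $\mathbb C(Y_v)^B=\mathbb C$, so $Y_v$ has a dense $B$-orbit by Rosenlicht's theorem. For $v\ne0$, the unique open $G$-orbit is stable under scaling the fibers, and it maps onto the orbit $E$. So it is all of $Y_v$.

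If $v$ and $w$ have the same minimal face $F$, then
$$\mathbb C(Y_v)\cong Q(R_F)\cong\mathbb C(Y_w)$$
equivariantly. An equivariant birational map of homogeneous spaces is an isomorphism, since it and its inverse have $G$-stable domains of definition. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We may assume that $v=\operatorname{ord}_E\neq0$, and we write $Y=Y_v$. We use two standard facts, neither of which concerns degenerations.

**(A)** (Hadziev, Grosshans; see [Gr, Theorem 9.4].) If $G$ acts rationally on a finitely generated commutative $\mathbb C$-algebra $A$, then $A^U$ is finitely generated.

**(B)** (Luna [Lu1, Lu2]; recalled in [GH, §2].) In any spherical homogeneous space, if $\alpha\in S\cap\Sigma$, then $\mathcal D(\alpha)$ has exactly two elements. They are precisely the colors $D$ with $\langle\alpha,\rho(D)\rangle=1$.

By (A), after a Veronese re-embedding of $X$ we may assume that $R^U$ is generated in degree one. Since $e_\lambda*e_\mu=e_\lambda e_\mu$, the $G$-stable subalgebra of $R_F$ generated by $R_1$ contains every $e_\lambda$. So it equals $R_F$.

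Thus $R_F$ is the homogeneous coordinate ring of a $G$-stable subvariety of $\mathbb P(R_1^*)$. By the Proposition, this subvariety has $Y$ as its open orbit. Hence *everything we prove about $(X,R)$ also applies to $(Y,R_F)$.*

The two rings have the same index set $\Lambda$. If $\mathcal T$ is the set of tails of $R$, then the set of tails of $R_F$ is $\mathcal T\cap v^\perp$.

### 3.1. The lattice and the spherical roots

By (5), $X$ and $Y$ have the same weight lattice $M$. For the spherical roots we use a classical fact [Kn1, Lemma 5.1], [AB, Proposition 2.13]. It is proved in the Appendix for completeness.

**Lemma 1.** $\operatorname{cone}(\mathcal T)=\operatorname{cone}(\Sigma)$ *in $M_{\mathbb Q}$.*

Apply this to $Y$ and to $X$. Since $v$ is nonpositive on $\mathcal T$ and on $\Sigma$,
$$\operatorname{cone}\Sigma(Y)=\operatorname{cone}(\mathcal T\cap v^\perp)=\operatorname{cone}(\mathcal T)\cap v^\perp=\operatorname{cone}(\Sigma)\cap v^\perp=\operatorname{cone}(I).$$
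Both $\Sigma(Y)$ and $I$ consist of linearly independent primitive vectors of $M$. Therefore $\Sigma(Y)=I$.

### 3.2. The set $S^p$

Fix $\alpha\in S$, and let $t\mapsto g_t$ parametrize the root subgroup of $-\alpha$. By $SL_2$-theory, $g_te_\lambda/e_\lambda\in K[t]$ has degree $\langle\lambda,\alpha^\vee\rangle$, where the pairing uses the weight part of $\lambda$. We regard $e_\lambda\in R_n$ as a section of $\mathcal O(n)$ on $X$.

The next lemma is an algebraic form of the familiar restriction of colors to a line $B\backslash P_\alpha$; compare [Kn2, §2].

**Lemma 2.** *There are distinct irreducible polynomials $q_D\in K[t]$, for $D\in\mathcal D(\alpha)$, such that $q_D(0)=1$ and*
$$g_te_\lambda/e_\lambda=\prod_{D\in\mathcal D(\alpha)}q_D(t)^{\operatorname{ord}_De_\lambda}\qquad(\lambda\in\Lambda).$$

*Proof.* For a color $D$, let $\widetilde D$ be the image of $\mathbb A^1\times D$ under the automorphism $(t,x)\mapsto(t,g_tx)$ of $\mathbb A^1\times X$. The $\widetilde D$ are distinct prime divisors, none equal to $\{0\}\times X$. The divisor of $e_\lambda$ is a combination of colors, so the left side has divisor
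$$\sum_D\operatorname{ord}_D(e_\lambda)\,\bigl(\widetilde D-\mathbb A^1\times D\bigr).$$

Now $\widetilde D$ dominates $X$ exactly when $D$ is not stable under the root subgroup, that is, when $D\in\mathcal D(\alpha)$. These divisors cut out distinct nonzero closed points of the generic fiber $\mathbb A^1_K$. Let $q_D$ be their equations, normalized by $q_D(0)=1$. The two sides of the formula then have the same divisor on $\mathbb A^1_K$, and both equal $1$ at $t=0$. ∎

The homogeneous ideal of a color is nonzero and $B$-stable, so it contains some $e_\lambda$. Comparing degrees in Lemma 2 therefore gives
$$\mathcal D(\alpha)=\varnothing\iff\langle\lambda,\alpha^\vee\rangle=0\text{ for all }\lambda\in\Lambda.$$
This condition depends only on $\Lambda$. Hence $S^p(Y)=S^p$.

### 3.3. The colors of type $a$

Let $\alpha\in S\cap I$, and write $\mathcal D(\alpha)=\{D_+,D_-\}$ by (B). By (5) and Lemma 2, the rational function $g_tf_m/f_m$ of $t$ has degree $\langle m,\alpha^\vee\rangle$ and equals $\prod_\pm q_{D_\pm}^{\langle m,\rho(D_\pm)\rangle}$.

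For $m=\alpha$ both exponents are $1$ and the degree is $2$. So both factors are linear. Thus there are distinct $\theta_\pm\in K^*$ with
$$g_tf_m/f_m=(1+t\theta_+)^{\langle m,\rho(D_+)\rangle}(1+t\theta_-)^{\langle m,\rho(D_-)\rangle}\qquad(m\in M).\tag{6}$$
Taking degrees gives $\rho(D_+)+\rho(D_-)=\alpha^\vee|_M$.

By §3.1, $\alpha$ is also a spherical root of $Y$. So the analogue of (6) holds on $Y$, with colors $D'_\pm$ and distinct elements $\eta_\pm\in\mathbb C(Y)^*$. As the eigenfunction of weight $m$ on $Y$ we may take $\bar f_m$.

For all but finitely many $t\in\mathbb C$ we have $v(1+t\theta_\pm)=\min(0,v(\theta_\pm))$. These two values add up to $v(g_tf_\alpha/f_\alpha)=0$. Hence $v(\theta_\pm)\ge0$, and $\theta_\pm$ can be restricted to $E$. Taking leading terms in (6) gives
$$\prod_\pm\bigl(1+t\,\theta_\pm|_E\bigr)^{\langle m,\rho(D_\pm)\rangle}=g_t\bar f_m/\bar f_m=\prod_\pm(1+t\eta_\pm)^{\langle m,\rho(D'_\pm)\rangle}.$$
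This holds for all but finitely many $t\in\mathbb C$, and therefore in $\mathbb C(Y)(t)$.

The case $m=\alpha$ shows that $\theta_\pm|_E=\eta_\pm$, after relabeling. The $\eta_\pm$ are distinct and nonzero, so the exponents agree for every $m$. Thus $\rho(D_\pm)=\rho(D'_\pm)$.

For each $\alpha\in S\cap I$ we now have a $\rho$-preserving bijection $\mathcal D_X(\alpha)\to\mathcal D_Y(\alpha)$. It remains to see that these pairs overlap in the same way in $X$ and in $Y$.

In either space, let $\alpha\ne\beta$ lie in $S\cap I$, and let $D_1\in\mathcal D(\alpha)$ and $D_2\in\mathcal D(\beta)$. We claim that
$$D_1=D_2\iff\rho(D_1)=\rho(D_2).$$
Suppose that $\rho(D_1)=\rho(D_2)$ but $D_1\ne D_2$. Then (B) gives $\mathcal D(\alpha)=\{D_1,D_2\}$, and so
$$\langle\beta,\alpha^\vee\rangle=\langle\beta,\rho(D_1)+\rho(D_2)\rangle=2.$$
This is impossible for distinct simple roots, which proves the claim.

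The bijections therefore glue to a $\rho$-preserving bijection
$$\bigcup_{\alpha\in S\cap I}\mathcal D_X(\alpha)\longrightarrow\mathcal D^a(Y).$$
This proves Theorem 2. ∎

## Appendix. Proof of Lemma 1

It suffices to show that $\mathcal V=\{u\in N_{\mathbb Q}:\langle\mathcal T,u\rangle\le0\}$ and that $\operatorname{cone}(\mathcal T)$ is finitely generated. The lemma then follows by duality of polyhedral cones.

**The dual cone.** One inclusion is (2). Conversely, let $u\in N_{\mathbb Q}$ be nonpositive on $\mathcal T$. Extend it linearly to $\mathbb Q\Lambda$, and put
$$u(a)=\min\{\langle\lambda,u\rangle:a_\lambda\ne0\}.$$
This defines an algebra filtration of $R$ that is stable under $G\times\mathbb C^*$, where $\mathbb C^*$ acts through the degree. The associated graded algebra $A$ equals $R$ as a module. Every nonzero $G\times\mathbb C^*$-stable ideal of $A$ contains some $e_\lambda$, and products of the $e_\lambda$ are nonzero in $A$. In particular, the nilradical of $A$ is zero.

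In a reduced ring, annihilators are stable under every derivation $\xi$. Indeed, $ab=0$ implies
$$(\xi(a)b)^2=-\xi(a)\,\xi(b)\,ab=0.$$
So annihilators in $A$ are stable under the connected group $G\times\mathbb C^*$. If $ab=0$ with $a,b\ne0$, we could therefore replace $a$ by some $e_\lambda$, and then $b$ by some $e_\mu$. This is a contradiction.

Hence $A$ is a domain, and $a/b\mapsto u(a)-u(b)$ is an invariant valuation of $K$. By (5) it induces $u$ on $M$. So $u\in\mathcal V$.

**Finite generation.** Grade $W=\operatorname{Sym}(R_1)$ by $\Lambda$, placing each $R_\lambda\subset R_1$ in degree $\lambda$. Let $\pi:W\to R$ be the natural map. Since $R^U$ is generated in degree one, $R_\lambda\subset\pi(W_\lambda)$ for all $\lambda\in\Lambda$.

By (A), $W^U$ is generated by finitely many $B$-eigenvectors $p_j\in W_{\lambda_j}$. Let $J$ be the set of $j$ with $\pi(p_j)\neq0$. For $j\in J$, the vector $\pi(p_j)$ is a multiple of some $e_{\nu_j}$. The difference $\lambda_j-\nu_j$ is a sum of tails, because $\pi(W_{\lambda_j})$ is a sum of products of modules $R_\kappa$ whose indices add up to $\lambda_j$.

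Conversely, suppose that $R_\nu$ occurs in $R_\lambda R_\mu$. Then $e_\nu\in\pi(W_{\lambda+\mu})$, so $e_\nu\in\pi(W_{\lambda+\mu}^U)$ by complete reducibility. Each monomial in the $p_j$ maps to a multiple of a single $e_\kappa$. Hence $e_\nu$ is proportional to the image of one monomial $\prod_{j\in J}p_j^{k_j}$ of degree $\lambda+\mu$. This gives
$$\lambda+\mu-\nu=\sum_{j\in J}k_j(\lambda_j-\nu_j).$$
So the finitely many vectors $\lambda_j-\nu_j$, for $j\in J$, generate $\operatorname{cone}(\mathcal T)$. ∎

## References

- **[AB]** V. Alexeev, M. Brion, *Moduli of affine schemes with reductive group action*, J. Algebraic Geom. 14 (2005), 83–117.
- **[BM]** V. Batyrev, A. Moreau, *Satellites of spherical subgroups*, Algebr. Geom. 7 (2020), 86–112; arXiv:1610.07377. Numbering follows the arXiv text.
- **[Br]** M. Brion, *Vers une généralisation des espaces symétriques*, J. Algebra 134 (1990), 115–143.
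- **[DLY]** T. Delcroix, K. L. Lee, N. Yotsutani, *Spherical secondary polytopes and equivariant Chow polytopes*, arXiv:2611.41445.
- **[GH]** G. Gagliardi, J. Hofscheier, *Homogeneous spherical data of orbits in spherical embeddings*, Transform. Groups 20 (2015), 83–98.
- **[Gr]** F. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Math. 1673, Springer, 1997.
- **[KK]** F. Knop, B. Krötz, *Reductive group actions*, arXiv:1604.01005.
- **[KKS]** F. Knop, B. Krötz, H. Schlichtkrull, *The tempered spectrum of a real spherical space*, arXiv:1509.03429.
- **[KM]** K. Kaveh, C. Manon, *Gröbner theory and tropical geometry on spherical varieties*, arXiv:1611.01841.
- **[Kn1]** F. Knop, *The Luna–Vust theory of spherical embeddings*, Proc. Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225–249.
- **[Kn2]** F. Knop, *Localization of spherical varieties*, Algebra Number Theory 8 (2014); arXiv:1303.2561.
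- **[Lo]** I. Losev, *Uniqueness property for spherical homogeneous spaces*, Duke Math. J. 147 (2009), 315–343.
- **[Lu1]** D. Luna, *Grosses cellules pour les variétés sphériques*, Austral. Math. Soc. Lect. Ser. 9, Cambridge Univ. Press, 1997, 267–280.
- **[Lu2]** D. Luna, *Variétés sphériques de type A*, Publ. Math. IHÉS 94 (2001), 161–226.
- **[Po]** V. L. Popov, *Contractions of actions of reductive algebraic groups*, Math. USSR-Sb. 58 (1987), 311–335.
- **[SV]** Y. Sakellaridis, A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017); arXiv:1203.0039.
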